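# Extending families of embeddings of wild compacta in surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagasaki proved that embeddings of a compact polyhedron into a surface extend, locally and continuously, to ambient homeomorphisms. We extend this theorem to every continuum in every surface, and more generally to every compact set without a null sequence of components. For arbitrary closed sets we prove a straightening theorem, which settles a conjecture of Béguin, Crovisier and Le Roux. We also characterize the extendable embeddings of an arbitrary plane continuum.

## 1. Introduction

Surfaces may be noncompact, nonorientable or have boundary. Function spaces carry the compact-open topology. Let $H_A(M)$ be the group of homeomorphisms of $M$ fixing $A$ pointwise, $H_A(M)_0$ its identity path component, and $H(M)=H_\emptyset(M)$. For compact sets $K\subset X\subset M$, let $E_K(X,M)$ be the space of embeddings $f:X\to M$ with $f|_K=\mathrm{id}$ and $f^{-1}(\partial M)=X\cap\partial M$. We omit $K$ when it is empty.

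### Previous results

* **Polyhedra.** If $K\subset X$ are subpolyhedra, Yagasaki [Y1, Theorem 1.1] constructed local continuous extension operators from $E_K(X,M)$ to $H_K(M)_0$. He deduced that $E_K(X,M)$ is an ANR.
* **Wild sets, with one parameter, in the plane.** Oversteegen and Tymchatyn [OT] proved that every isotopy of a plane continuum starting at the inclusion extends to the plane. Hoehn, Oversteegen and Tymchatyn [HOT] extended this to plane compacta whose components have diameters bounded below. They also gave a crosscut criterion for uniformly perfect compacta.
* **Stabilizers.** Béguin, Crovisier and Le Roux [BCL, §1.2] proved that the group of orientation-preserving homeomorphisms of the plane fixing a closed connected set $F$ pointwise is path connected. They conjectured that it is contractible when $F$ has more than one point.

I know of no earlier theorem extending general continuous families of embeddings of wild continua with several parameters, or in general surfaces.

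### New results

Call a compact set **thick** if, for some $c>0$, only finitely many of its components have diameter less than $c$. This includes compact polyhedra, all continua, and the compacta with large components in [HOT].

Let $E_K^\sharp(X,M)$ be the set $E_K(X,M)$ with the topology generated by the path components of open sets. Two embeddings are close in this topology when a small isotopy joins them. The space is metrizable and locally path connected. Every continuous map from a locally path-connected space into $E_K(X,M)$ is continuous into $E_K^\sharp(X,M)$. For polyhedra the two topologies agree, so the first assertion below then becomes Yagasaki's theorem.

**Theorem 1.** *Let $M$ be any surface, $X\subset M$ a thick compact set, and $K\subset X$ closed. For every $f\in E_K(X,M)$ and every neighborhood $U$ of $f(X)$, there are a neighborhood $\mathcal U$ of $f$ in $E_K^\sharp(X,M)$ and a continuous map*
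$$\varphi:\mathcal U\to H_{K\cup(M\setminus U)}(M)_0,\qquad \varphi(g)f=g,\qquad \varphi(f)=\mathrm{id}.$$
*Moreover:*

*(a) Restriction $H(M)\to E^\sharp(X,M)$ is a principal $H_X(M)$-bundle over a clopen subset, and $E^\sharp(X,M)$ is an ANR.*

*(b) For the compact-open topology, restriction $H(M)\to E(X,M)$ has the homotopy lifting property for all locally path-connected spaces. In particular it is a Serre fibration.*

*(c) A family $(f_t)$ in $E(X,M)$, over any topological space, is locally of the form $h_tf_{t_0}$ with $h_t\in H(M)$ continuous if and only if it is continuous into $E^\sharp(X,M)$.*

Thickness cannot be dropped: an isotopy of a convergent sequence need not extend (Fabel; see [HOT, §1]). The topology is forced by (c), and it can differ from the compact-open topology. For example, let $X=\bigcup_n[0,2^{-n}e^{i/n}]\subset\mathbb C$. The embeddings exchanging legs $n$ and $n+1$ converge to the inclusion, but for $n\ge4$ they do not extend.

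The second theorem needs no thickness. For a closed surface $M$, let $A_X$ be the space of homotopy equivalences $g:M\to M$ such that $g^{-1}(g(x))=\{x\}$ for all $x\in X$. Write $g\sim g'$ if they are joined by a path in $A_X$ whose restriction to $X$ is constant.

**Theorem 2.** *Let $M$ be a closed connected surface and $X$ any closed subset with at least three points. There is a continuous map $S:A_X\to H(M)$ such that*
$$S(\mathrm{id})=\mathrm{id},\qquad S(g)\sim g,\qquad g\sim g'\Rightarrow S(g)=S(g').$$

Thus any family of embeddings of $X$ extends to a continuous family of homeomorphisms if and only if it extends to a continuous family in $A_X$. This criterion differs from the crosscut criterion of [HOT] and requires no uniform perfectness.

**Corollary 3.** *For $M$ and $X$ as in Theorem 2, $H_X(M)_0$ is an absolute retract, and $H(M)\to H(M)/H_X(M)_0$ is a trivial bundle. The conjecture of Béguin, Crovisier and Le Roux is true.*

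Put $X^{(2)}=\{(x,y)\in X^2:x\ne y\}$. All logarithms below are continuous, and $\operatorname{Log}$ is the principal branch. For $X\subset\mathbb C$, a **difference logarithm** of an embedding $f:X\to\mathbb C$ is a symmetric continuous function $L:X^{(2)}\to\mathbb C$ with
$$f(x)-f(y)=e^{L(x,y)}(x-y).$$
This is a condition of Haefliger–Wu type, familiar for polyhedra [Sk].

**Theorem 4.** *Let $X\subset\mathbb C$ be any nondegenerate continuum, and $H^+(\mathbb C)$ the group of orientation-preserving homeomorphisms.*

*(a) An embedding of $X$ extends to an element of $H^+(\mathbb C)$ if and only if it has a difference logarithm.*

*(b) A continuous family of embeddings, over any space, extends locally to a continuous family in $H^+(\mathbb C)$ if and only if it locally has jointly continuous difference logarithms.*

*(c) If $X$ is locally connected, $H^+(\mathbb C)\to E(X,\mathbb C)$ is a principal bundle over its image, with the compact-open topology.*

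### Method

Sending hyperbolic crosscuts to hyperbolic crosscuts, and using logarithms to study accessibility, are ideas of [OT, HOT]. Straightening and shearing ideal triangles goes back to Thurston. The main new steps are an ideal triangulation with diameters tending to zero (§3) and a lemma transporting complementary points by a difference logarithm (§5).

We use two classical facts about a closed connected surface $M$, due to Luke–Mason and Hamstrom; see [Y2, Fact 2.1 and Lemma 2.1]. First, $H(M)$ is an ANR, hence locally path connected. Second, $H_F(M)_0$ is an absolute retract when $|F|=3$.

A family of sets is **null** if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$.

## 2. Hyperbolic estimates

In §§2–4 and §6, $M$ is closed and connected, with a metric $d$ of constant curvature. For small $R>0$, the standard conformal models give a **chart at $p$** on each ball $B(p,R)$. It is conformal and $1.1$-bi-Lipschitz. It sends $p$ to $0$, balls to round discs, and geodesics through $p$ to lines. Transition maps are Möbius, up to complex conjugation.

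Let $Y\subset M$ be closed, with at least three points. A **uniformization for $Y$** is a conformal covering $\Pi$, of either orientation, from the hyperbolic disc $\mathbb D$ onto a component of $M\setminus Y$.

In this section, fix such sets $Y_n\to Y$ in the Hausdorff metric. All constants are uniform over the uniformizations for $Y$ and for all $Y_n$.

**Lemma 2.1.**

*(a) The uniformizations are $C$-Lipschitz for some $C$.*

*(b) For every $\varepsilon>0$ there is $\delta>0$ with the following property. If a path $\gamma$ in $\mathbb D$ has $\operatorname{diam}\Pi\gamma<\delta$, then the geodesic segment joining its endpoints has image of diameter less than $\varepsilon$.*

*(c) Every uniformization $\Pi$ for $Y$ is a locally uniform limit of uniformizations $\Pi_n$ for $Y_n$.*

Part (b) is the Lehto–Virtanen argument [LV], and (c) is a form of Hejhal's theorem [He].

*Proof.* (a) Lift $\Pi$ to the universal cover of $M$, with the image of $0$ in a fixed compact set. The lift omits three uniformly separated points, so Montel's theorem bounds its derivative at $0$. Now precompose with automorphisms of $\mathbb D$.

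(b) Use the chart at $\Pi\gamma(0)$, and let $B_\varepsilon$ be a small coordinate disc. Suppose $|\Pi\gamma|\le\delta<\varepsilon$, but some point $w$ of the segment has $\Pi(w)\notin B_\varepsilon$. Use the upper half-plane model, with the segment on the imaginary axis.

The image of $\gamma$ contains an arc $\beta$ meeting the axis exactly in its endpoints, which lie on opposite sides of $w$. By symmetry, assume $\beta$ lies to the right. It bounds a Jordan domain $G$ with the axis. Among the points of $\overline G$ mapped outside $B_\varepsilon$, choose $z_0$ of least argument $\theta\in(0,\pi/2]$. On $G\cap\{\arg z<\theta\}$ the maximum principle gives
$$\log|\Pi(z)|\le\log\delta+\frac{\arg z}{\theta}\log\frac\varepsilon\delta .$$
Since $z_0\notin\beta$, this set contains $z_0e^{-it}$ for small $t>0$. Hence $|\Pi(z_0)|=\varepsilon$, and (a) yields
$$\frac\varepsilon\theta\log\frac\varepsilon\delta\le\frac{2C}{\sin\theta}.$$
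Thus $\varepsilon\log(\varepsilon/\delta)\le\pi C$, which fails for small $\delta$.

(c) For large $n$, normalize $\Pi_n(0)=\Pi(0)$, with $d\Pi_n(0)$ a positive multiple of $d\Pi(0)$. By (a) it suffices to identify each subsequential limit $\Pi'$.

Let $B$ be a disc with closure disjoint from $Y$, and suppose $\Pi'(w)\in B$. The inverse branches of $\Pi_n$ on $B$ through $w$ subconverge to a conformal section of $\Pi'$ through $w$. Taking $w=0$ shows that $\Pi'$ is nonconstant, so it omits $Y$ by Hurwitz's theorem. The sections then show that it covers a component of $M\setminus Y$. By the normalization, $\Pi'=\Pi$. ∎

A **ray for $Y$** is a path $\alpha:[0,1]\to M$ with $\alpha^{-1}(Y)=\{1\}$. It **lands** at $\alpha(1)$. A **lifted ray** is a lift $\tilde\alpha:[0,1)\to\mathbb D$.

**Lemma 2.2.**

*(a) A lifted ray converges to a point $\xi\in\partial\mathbb D$, called its end. Along any geodesic ray ending at $\xi$, $\Pi$ tends to $\alpha(1)$.*

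*(b) Two lifted rays have the same end if and only if arbitrarily late tails of them can be joined by paths with arbitrarily small projections.*

*(c) Suppose $\Pi_n\to\Pi$, rays $\alpha_n$ for $Y_n$ converge uniformly to a ray $\alpha$ for $Y$, and $\tilde\alpha_n(0)\to\tilde\alpha(0)$. Then their ends converge: $\xi_n\to\xi$.*

*Proof.* We first make an observation. Suppose $u_n,v_n\in\mathbb D$ are joined by paths whose images under $\Pi$, or under $\Pi_n\to\Pi$, shrink to a point of $Y$. By Lemma 2.1(b), the same holds for the geodesic segments $[u_n,v_n]$. These therefore leave every compact subset of $\mathbb D$, so $|u_n-v_n|\to0$.

The observation proves convergence in (a) and the "if" part of (b). By Lemma 2.1(b) and passage to the limit, the geodesic ray from $\tilde\alpha(s)$ to $\xi$ has small projection when $s$ is near $1$. Geodesic rays with the same end are asymptotic. Together with Lemma 2.1(a), this proves the rest of (a) and (b).

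In (c), local inverse branches converge, so $\tilde\alpha_n\to\tilde\alpha$ on compact subintervals of $[0,1)$. Choose $s_n\to1$ with $\tilde\alpha_n(s_n)\to\xi$, and $t_n>s_n$ with $|\tilde\alpha_n(t_n)-\xi_n|\to0$. Apply the observation to these points. ∎

A **tripod** $\mathfrak t$ is an ordered triple of rays with a common initial point. Lift them from a common point. The **hull** is the convex hull in $\mathbb D$ of their ends; it is empty, a geodesic, or an ideal triangle. In the last case $\mathfrak t$ is **nondegenerate**.

Fix an ideal triangle $\mathbf T$, and let $\overline{\mathbf T}$ include its vertices. For nondegenerate $\mathfrak t$, let $A$ be the isometry of $\mathbb D$ taking the vertices of $\mathbf T$, in order, to the three ends. Define $\Delta_{\mathfrak t}:\overline{\mathbf T}\to M$ to be $\Pi A$ on $\mathbf T$, and to send the vertices to the landing points. This does not depend on the choice of $\Pi$ or of the lift.

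**Lemma 2.3.**

*(a) For every $\varepsilon>0$, the hull of any sufficiently small tripod projects into the $\varepsilon$-neighborhood of that tripod.*

*(b) The map $\Delta_{\mathfrak t}$ is continuous. If tripods $\mathfrak t_n$ for $Y_n$ converge uniformly to a nondegenerate tripod $\mathfrak t$ for $Y$, then they are eventually nondegenerate and $\Delta_{\mathfrak t_n}\to\Delta_{\mathfrak t}$ uniformly.*

*Proof.* (a) The sides are limits of segments joining points of the lifted tripod, so Lemma 2.1(b) applies to them. An interior point lies on a segment joining two sides. The endpoints of that segment can also be joined by following the sides and crossing between them near their common vertex. Apply Lemma 2.1(b) again.

(b) By Lemmas 2.1(c) and 2.2(c), we may normalize so that $A_n=A=\mathrm{id}$ and $\Pi_n\to\Pi$. It remains to consider a vertex $\xi$, with corresponding legs $\alpha_n\to\alpha$.

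Given $\varepsilon$, fix $s$ near $1$. For large $n$, the geodesic ray from $\tilde\alpha_n(s)$ to $\xi$ projects within $\varepsilon$ of $\alpha(1)$. The starting points of these rays converge. Hence one fixed neighborhood of $\xi$ in $\mathbf T$ lies within hyperbolic distance $\varepsilon$ of each ray. On it, $\Pi_n$ and $\Pi$ stay within $(C+1)\varepsilon$ of $\alpha(1)$. This proves both assertions. ∎

## 3. A null ideal triangulation

Let $X\subset M$ be closed, with at least three points, and put $\Omega=M\setminus X$. Fix a uniformization of each component of $\Omega$.

**Proposition 3.1.** *Each of these discs has a locally finite, deck-invariant tiling by ideal triangles whose vertices are ends of lifted rays. The projections of the tiles, taking one from each orbit over all components, form a null family.*

*Proof.* **Step 1: an ordinary triangulation.** Triangulate $M$ and measure lengths, for now, in the piecewise equilateral metric. Repeatedly subdivide each triangle into four. Among all resulting closed triangles, call the maximal ones contained in $\Omega$ *cells*. They cover $\Omega$, have disjoint interiors, and form a null family that is locally finite in $\Omega$. Subdivide each cell boundary at the corners of neighboring cells, and cone from the center. This gives a locally finite null triangulation $T$ of $\Omega$, whose mesh can be made as small as we like.

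For a vertex $v$, let $\rho(v)$ be the infimum of the lengths of infinite edge paths from $v$ that leave every compact subset of $\Omega$. A chord of a cell can be replaced by a boundary path at most twice as long. Apply this to a short polygonal path to $X$, first moving to a corner if $v$ is a cell center. It follows that $\rho(v)$ is finite and tends to $0$ as $v$ approaches $X$.

By finite valence, $v$ has a neighbor $v^+$ with $\rho(v)=|vv^+|+\rho(v^+)$. The path $v,v^+,v^{++},\dots$ is simple and has length at most $\rho(v)$. It is therefore a ray $\alpha_v$ for $X$. These rays form a null family, and two of them that meet agree from then on.

**Step 2: straightening.** Lift to one of the discs. Label each vertex by the end of its lifted ray. Labels are constant along these rays, and rays with different labels are disjoint. For an edge or triangle $\sigma$, let $\sigma^*$ be the hull of its labels.

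By Lemma 2.3(a), the sets $\Pi\sigma\cup\Pi\sigma^*$, indexed by the simplices of $T$, form a null family. So only finitely many of them meet a given compact subset of $\Omega$. Also $\Pi:\sigma^*\to\Omega$ is proper. It follows that the indexed family $(\sigma^*)$ is locally finite in $\mathbb D$.

Two geodesics $e^*$ and $e'^*$ cannot cross. Otherwise their four labels would be distinct. The edges $e,e'$, extended by their rays, would then be disjoint paths with linked ends. Thus any two ideal triangles $\sigma^*$ coincide or have disjoint interiors.

**Step 3: the triangles cover.** The labels are not all equal. Otherwise all rays $\alpha_v$ in the component $W$ would land at one point $a$. Nullity would give $\partial W=\{a\}$, and hence $W=M\setminus\{a\}$, which is impossible.

Take any edge with distinct labels $\xi,\eta$, and walk into an adjacent triangle. If its third label is $\xi$ or $\eta$, leave through its other $\xi\eta$-edge, and continue. The walk is reversible, so it can repeat only by closing up. But a closed walk gives a simple closed curve that crosses only $\xi\eta$-edges and encloses a vertex. The ray from that vertex would have to cross the curve along an edge with equal labels, a contradiction.

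By local finiteness there are only finitely many $\xi\eta$-edges. So the walks in the two directions stop at triangles labelled $(\xi,\eta,\zeta)$ and $(\xi,\eta,\zeta')$, each with three distinct labels and with opposite orientations. The three rays from such a triangle are disjoint and meet it only at their initial points. Their ends therefore have the same cyclic order as its vertices. Hence the two hulls lie on opposite sides of the geodesic $\xi\eta$.

The union of the ideal triangles $\sigma^*$ is thus nonempty and open. It is closed by local finiteness, so it equals $\mathbb D$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

Fix the tilings of Proposition 3.1. Let $g\in A_X$ and $Y=g(X)$. If $M$ is oriented, use holomorphic uniformizations, and define the **sign** of a nondegenerate tripod by the cyclic order of its ends.

If $M$ is nonorientable, $g$ lifts to a homotopy equivalence of the orientation cover commuting with the involution. All constructions below lift as well. We may therefore assume $M$ oriented when checking nondegeneracy and bijectivity.

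**Lemma 4.1.** *If $\mathfrak t$ is a nondegenerate tripod for $X$, then $g\mathfrak t$ is a nondegenerate tripod for $Y$. Its sign is that of $\mathfrak t$ multiplied by $\deg g$.*

*Proof.* First suppose $X$ is finite. The map $g:M\setminus X\to M\setminus Y$ is proper of degree $\pm1$, hence surjective on fundamental groups. These groups are free of the same finite rank, so the induced map is an isomorphism. It respects peripheral classes, with local degree $\deg g$ at each puncture.

By the Dehn–Nielsen–Baer theorem [FM, Theorem 8.8], an isomorphism respecting peripheral classes is induced by a homeomorphism. Here that homeomorphism has degree $\deg g$, and we may take it quasiconformal. Its lift extends to a homeomorphism of $\partial\mathbb D$. Ends of lifted rays are the fixed points of peripheral subgroups, so $g$ acts on them by this circle homeomorphism. This proves the finite case.

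In general, choose finite sets $F_n\subset X$ that contain the landing points and converge to $X$. By Lemmas 2.1(c) and 2.2(c), $\mathfrak t$ is nondegenerate for $F_n$, with unchanged sign, when $n$ is large. So $g\mathfrak t$ is nondegenerate for $g(F_n)$, with the asserted sign.

If two legs of $g\mathfrak t$ had the same end for $Y$, the connecting paths of Lemma 2.2(b) would show that they have the same end for $g(F_n)\subset Y$. Hence $g\mathfrak t$ is nondegenerate for $Y$. Since $g(F_n)\to Y$, Lemma 2.2(c) gives its sign. ∎

**Construction of $S$.** On each component of $\Omega$, lift $g$ to $\tilde g:\mathbb D\to\mathbb D$, using a uniformization for $Y$ in the target. By Lemma 2.2(b), $\tilde g$ induces a well-defined map $g_*$ on ends of lifted rays. By Lemma 4.1, each tile $\tau$ has a unique isometry $A_\tau$ of $\mathbb D$ agreeing with $g_*$ at its vertices.

If $\tau$ and $\tau'$ share a side, $A_\tau^{-1}A_{\tau'}$ restricts to a translation of that side. Let $\Psi_\tau$ be half of this translation. Doing this on all three sides, and fixing the vertices, gives a homeomorphism of $\partial\overline\tau$. Extend it by coning in the Klein model in which $\tau$ is equilateral and centered at $0$. Put
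$$\tilde S=A_\tau\Psi_\tau\quad\text{on }\tau .$$
These maps agree on common sides and have the same equivariance as $\tilde g$. They descend to a map $S(g):\Omega\to M\setminus Y$, independent of the choice of lifts. Set $S(g)=g$ on $X$. Clearly $S(\mathrm{id})=\mathrm{id}$.

**Continuity.** Let $g_n\to g$ in $A_X$. For a tile $\tau$, let $\mathfrak t_\tau$ be the projection of the three geodesic rays from its center to its vertices. Identifying $\overline\tau$ with $\overline{\mathbf T}$, we have
$$S(g)\circ\Delta_{\mathfrak t_\tau}=\Delta_{g\mathfrak t_\tau}\circ\Psi_\tau .$$
The translation lengths depend continuously on $g$, by Lemma 2.2(c). So Lemma 2.3(b) shows that $S(g)$ is continuous on the compact image of each closed tile, and that $S(g_n)\to S(g)$ uniformly there.

Now let $\varepsilon>0$. The maps $g_n,g$ are equicontinuous and the projected tiles are null. By Lemma 2.3(a), outside finitely many projected tiles we have $d(S(g),g)<\varepsilon$ and $d(S(g_n),g_n)<\varepsilon$ for all $n$. It follows that $S(g)$ is continuous on $M$ and that $S(g_n)\to S(g)$ uniformly.

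**Proof that $S(g)\sim g$.** Join $\tilde g(z)$ to $\tilde S(z)$ by the constant-speed geodesic. This descends to a homotopy of maps $\Omega\to M\setminus Y$. Extend it by $g$ on $X$. We must check continuity along a sequence $z_k\in\Omega$ tending to $a\in X$.

Pass to a subsequence and choose lifts $\tilde z_k\in\tau_k$. We may assume that either the projections of the $\tau_k$ shrink to $a$, or the $\tau_k$ are all equal and $\tilde z_k$ tends to a vertex. In both cases there are path-connected sets $P_k\subset\tau_k$, containing $\tilde z_k$ and a geodesic ray to a vertex, whose projections shrink to $a$.

The sets $\tilde g(P_k)$ and $\tilde S(P_k)$ have projections shrinking to $g(a)$, and they contain lifted rays with a common end. By Lemma 2.2(b), $\tilde g(\tilde z_k)$ and $\tilde S(\tilde z_k)$ are joined by paths whose projections shrink to $g(a)$. Lemma 2.1(b) gives the same for the geodesics, as required.

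**Bijectivity.** By Lemma 4.1, every $A_\tau$ has orientation sign $\deg g$. Adjacent tiles therefore map to opposite sides of their common image edge. So $S(g)|_\Omega$ is a local homeomorphism, everywhere of local degree $\deg g$. Since $\deg S(g)=\deg g=\pm1$, each point of $M\setminus Y$ has exactly one preimage. The same holds on $Y$ by construction. Thus $S(g)\in H(M)$.

**Invariance.** Lift a homotopy $g_t$ witnessing $g\sim g'$. Along any ray, its tracks shrink to the image of the landing point. By Lemma 2.2(b), $(g_t)_*$ is independent of $t$. Hence $S(g)=S(g')$. This proves Theorem 2. ∎

*Proof of Corollary 3.* The implication (S2)⇒(S1) of [BCL] says that a homeomorphism $h$ with $h\sim\mathrm{id}$ lies in $H_X(M)_0$. The converse is clear. So $S$ induces a global section of $H(M)\to H(M)/H_X(M)_0$, and $h\mapsto S(h)^{-1}h$ retracts $H(M)$ onto $H_X(M)_0$. For a three-point set $F\subset X$, this restricts to a retraction of the absolute retract $H_F(M)_0$ onto $H_X(M)_0$.

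Now let $F\subset\mathbb C$ be closed and connected, with more than one point. The group in the conjecture is path connected by [BCL, §1.2]. It is therefore $H_{F\cup\{\infty\}}(S^2)_0$, which is contractible. ∎

## 5. Transporting complementary points

We use the following classical facts about a compact set $Z\subset\mathbb C$ (see [Bu, Chapter IV]).

* **(E1)** (Borsuk, Eilenberg.) Every zero-free continuous function on $Z$ has the form $e^{\psi(y)}\prod_j(y-c_j)^{n_j}$, with finitely many $c_j$ in bounded components of $\mathbb C\setminus Z$. A product $\prod_j(y-c_j)^{n_j}$ with $c_j\notin Z$ has a logarithm on $Z$ exactly when the exponents in each bounded component sum to zero.
* **(E2)** Let $B$ be an open disc. Points $w,w'\in B\setminus Z$ lie in the same component of $B\setminus Z$ if and only if $(y-w)/(y-w')$ has a logarithm on $Z$ that is principal on $Z\setminus B$. This is (E1) for $(Z\cap\overline B)\cup\partial B$.
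* **(J)** (Janiszewski.) If two compact plane sets have connected intersection and neither separates two given points, then their union does not separate them.

**Lemma 5.1.** *Let $X\subset\mathbb C$ be compact, and let $f$ be an embedding with difference logarithm $L$. Suppose $a\in X$ and the segment $(a,v]$ misses $X$. Then there are points $z_k\in(a,v]$ and $w_k\notin f(X)$, and logarithms $\ell_k$ on $X$ of*
$$x\mapsto\frac{f(x)-w_k}{x-z_k},$$
*such that $z_k\to a$, $w_k\to f(a)$, and $\ell_k\to L(\cdot,a)$ locally uniformly on $X\setminus\{a\}$.*

*Proof.* Normalize so that $a=f(a)=0$ and $v<0$. Write $Y=f(X)$ and $y=f(x)$. Let $B$ be an open disc about $0$, so small that $f^{-1}(\overline B)$ misses $(-\infty,0)$. Then
$$\lambda(y)=\operatorname{Log}x+L(x,0)$$
is a logarithm of $y$ on $(Y\cap\overline B)\setminus\{0\}$. Put $\theta=\operatorname{Im}\lambda$. Let $Z_0$ be the component of $0$ in $Y\cap\overline B$.

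**Step 1: $|\theta(p)-\theta(q)|<2\pi$ for distinct $p,q\in Z_0\cap\partial B$.** We use the fact that a logarithm on a closed subset extends to a neighborhood.

Suppose first that $p,q$ lie in one component of $Z_0\setminus\{0\}$. Extend $\lambda$ to a connected relatively open neighborhood of that component in $\overline B\setminus\{0\}$. This neighborhood contains a crosscut of $B$ from $p$ to $q$. The crosscut is homotopic in $\overline B\setminus\{0\}$ to an arc of $\partial B$, which proves the inequality.

Otherwise, the closures $P',Q'$ of their components are continua meeting exactly at $0$. Let $P,Q,p_0,q_0$ be the preimages of $P',Q',p,q$ under $f$. Since $\overline B\setminus\{p\}$ and $\overline B\setminus\{q\}$ are convex, the function $(s,t)\mapsto s-t$ has a continuous argument $\Theta'$ on
$$\big(\{p\}\times(\overline B\setminus\{p\})\big)\cup\big((\overline B\setminus\{q\})\times\{q\}\big).$$
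Along the radii to $p$ and $q$, the difference $s-t$ stays in the convex cone spanned by $p$ and $-q$. Therefore
$$|\Theta'(0,q)-\Theta'(p,0)|<\pi. \tag{1}$$
The function $\Theta=\Theta'\circ(f\times f)-\operatorname{Im}L$ is an argument of $s-t$ on $(\{p_0\}\times Q)\cup(P\times\{q_0\})$. By symmetry of $L$,
$$\begin{aligned}I&:=\Theta(0,q_0)-\Theta(p_0,0)+\operatorname{Arg}p_0-\operatorname{Arg}q_0\\&\phantom{:}=\Theta'(0,q)-\Theta'(p,0)+\theta(p)-\theta(q).\end{aligned}$$
This is an odd multiple of $\pi$. By (1), it suffices to prove $|I|=\pi$.

Extend the arguments $\Theta(\cdot,q_0)$ and $\Theta(p_0,\cdot)$ to neighborhoods of $P$ and $Q$. Choose a small closed disc $D$ about $0$ inside both neighborhoods. Outside $\operatorname{int}D$, the sets $P$, $Q$ and $(-\infty,0]$ are closed and disjoint. So the respective neighborhoods contain disjoint arcs from $p_0$ and $q_0$ to $\partial D$ that avoid $\operatorname{int}D$ and the negative axis. Continue them radially to $0$, obtaining arcs $P_1,Q_1$.

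The punctured square $(P_1\times Q_1)\setminus\{(0,0)\}$ is simply connected, so $s-t$ has an argument on it, which we may use to compute $I$. The value of $I$ stays constant as $p_0,q_0$ slide to the radial parts. There the cone estimate gives $|I|<3\pi$. Hence $|I|=\pi$.

**Step 2: choice of $z$ and $w$.** The component $Z_0$ is the intersection of its clopen neighborhoods in $Y\cap\overline B$. By Step 1 and compactness, one of them, $Z$, has $\theta(Z\cap\partial B)$ contained in a closed interval of length less than $2\pi$. Let $J\subset\partial B$ be the corresponding arc. Then $Z\cap\partial B\subset J$, and $\lambda|_{Z\cap\partial B}$ extends to a logarithm of $y$ on $J$.

Put $Z'=\partial B\cup((Y\cap\overline B)\setminus Z)$. Choose an open disc $B_1$ about $0$ with closure disjoint from $Z'$. Since $(Z\cup J)\cap Z'=J$, fact (J) gives:

$(*)$ *Points of $B_1\setminus Y$ in the same component of $\mathbb C\setminus(Z\cup J)$ lie in the same component of $B\setminus Y$.*

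Take $z<0$ very near $0$. By Tietze's theorem, choose a continuous function $m$ on $Y$ equal to $L(x,0)-\operatorname{Log}(1-z/x)$ on $Y\setminus B_1$. The zero-free function
$$u(y)=(x-z)e^{m(y)}$$
equals $y$ on $Y\setminus B_1$. Extend it by $y$ to all of $\mathbb C\setminus B_1$. On $Z$ it has the logarithm $\operatorname{Log}(x-z)+m(y)$, which equals $\lambda$ on $Z\cap\partial B$ when $z$ is small. So $u$ has a logarithm on $Z\cup J$.

Apply (E1) on $(Y\cap\overline B_1)\cup\partial B_1$ to write
$$u=e^\psi\prod_j(y-c_j)^{n_j},\qquad c_j\in B_1\setminus Y .$$
The winding number on $\partial B_1$ gives $\sum n_j=1$. Adjusting $\psi$ by a constant, we extend this identity to $\mathbb C\setminus B_1$ by setting $\psi=-\sum n_j\operatorname{Log}(1-c_j/y)$ there.

By (E1), the exponents in each bounded component of $\mathbb C\setminus(Z\cup J)$ sum to $0$. Those in the unbounded component therefore sum to $1$. Let $w$ be one of the $c_j$ in that component. By $(*)$ and (E2), the function $\prod(y-c_j)^{n_j}/(y-w)$ has a logarithm $\psi_1$ on $Y$ with $\psi+\psi_1=-\operatorname{Log}(1-w/y)$ outside $B$.

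Then $\ell=m-\psi-\psi_1$ is a logarithm of $(y-w)/(x-z)$. For $y\notin B$,
$$\ell=L(x,0)-\operatorname{Log}(1-z/x)+\operatorname{Log}(1-w/y).$$
Letting $B$ shrink and $z\to0$ proves the lemma. ∎

## 6. Existence and uniqueness of small extensions

Let $M$ be closed and connected. Let $X\subset M$ be nonempty and closed, with all components of diameter at least $c>0$. Fix $r>0$ with $100r<\min(c,R)$, and a finite $r$-dense set of *centers* in $M$. Put $X_p=X\cap\overline B(p,5r)$. Throughout, $\delta$ is sufficiently small in terms of these data.

Call an embedding $f$ of $X$ **$\delta$-untwisted** if:

* it moves points by at most $\delta$; and
* for each $p\in M$, in the chart at $p$, the map $f|_{X_p}$ has a difference logarithm $L_p$ that is principal whenever $d(x,y)\ge10\delta$.

On such pairs $|L_p|<1/3$. If an isotopy from the inclusion to $f$ moves points by at most $\delta$, then $f$ is $\delta$-untwisted: continue the logarithms along the isotopy.

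The lower bound on components is used through the following lemma.

**Lemma 6.1.**

*(a) Suppose a symmetric locally constant function on $(X\cap\overline B(a,2r))^{(2)}$ vanishes when $d(x,y)\ge10\delta$. Then it vanishes on $(X\cap\overline B(a,r))^{(2)}$.*

*(b) If all components of a closed set $Y$ have diameter at least $c/2$, and $B$ is a ball of radius at most $r$, then each component of $B\setminus Y$ is contractible.*

*Proof.* (a) Let $d(x,y)<10\delta$. By boundary bumping, a continuum $Q\subset X\cap\overline B(x,r)$ joins $x$ to a point $q$ at distance $r$. The component $Q_0$ of $q$ in $Q\setminus\{x,y\}$ has $x$ or $y$ in its closure. In the first case, the connected set $(Q_0\cup\{x\})\times\{y\}$ joins $(x,y)$ to the distant pair $(q,y)$. The second case is the same, using symmetry.

(b) Every component of $Y\cap\overline B$ meets $\partial B$. So, in a chart, the complement of $B\setminus Y$ in the sphere is connected. ∎

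By (b), a map from the boundary of a cell of dimension at least two into $M\setminus Y$, with image of small diameter $s$, extends over the cell within $M\setminus Y$ with diameter at most $3s$.

**Proposition 6.2.** *Every $\delta$-untwisted embedding $f$ extends to some $g\in A_X$ with $d(g,\mathrm{id})\le C_0\delta$, where $C_0$ is an absolute constant.*

*Proof.* Put $Y=f(X)$. Take a locally finite null triangulation $T$ of $M\setminus X$ of mesh at most $\delta$.

**Vertices.** If $d(v,X)<10\delta$, choose a nearest point $a=a_v\in X$. Apply Lemma 5.1 in the chart at $a$, obtaining sequences $z_k,w_k,\ell_k$. For large $k$ we have $w_k\notin Y$.

The same points $z_k,w_k$ satisfy the conclusion of that lemma in the chart at any $p$ with $d(p,a)\le2r$. To see this, note that conjugating a chart only conjugates the logarithms. A Möbius transition map $\chi$ satisfies
$$\frac{\chi(x)-\chi(y)}{x-y}=e^{\kappa(x)+\kappa(y)},\qquad\kappa=\tfrac12\log\chi' . \tag{2}$$
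The function $\beta=\kappa\circ f-\kappa$ is small. So $L_a(x,y)+\beta(x)+\beta(y)$ is a difference logarithm in the new chart, and is principal on distant pairs. By Lemma 6.1(a), it equals $L_p$ near $(a,a)$. The logarithms $\ell_k+\beta+\kappa(w_k)-\kappa(z_k)$ therefore work near $a$. For large $k$, extend them over $X_p$ by taking the branch close to $L_p(\cdot,a)$.

If $d(v,X)\ge10\delta$, use the conventions
$$a_v=f(a_v)=z_k=w_k=v,\qquad \ell_k(x)=L_p(x,v)=\operatorname{Log}\frac{f(x)-v}{x-v}.$$

**Edges.** Let $e=vv'$, $a=a_v$ and $a'=a_{v'}$. Let $\gamma_e$ be the union of $e$ with the shortest segments $va$ and $v'a'$. Its diameter is at most $21\delta$, and the sets $\gamma_e$ form a null family. Use the chart at a center $p$ within $r$ of $v$.

Call $s>0$ *good* for $e$ if the ball $B=B(f(a),s)$ contains $f(a')$, and every $x\in X_p$ with $f(x)\notin B$ satisfies
$$d(x,a)>10\operatorname{diam}\gamma_e,\qquad |L_p(x,a)-L_p(x,a')|<1 .$$
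The radius $300\delta$ is good for every edge. Each fixed smaller radius is good for all but finitely many edges. This follows from uniform continuity of $f$, and of the finitely many $L_p$ away from the diagonal. So we can choose good radii $s_e\le300\delta$ tending to zero.

Let $B$ be the ball of radius $s_e$. Let $(z,w,\ell)$ and $(z',w',\ell')$ be sufficiently late terms of the sequences for $v$ and $v'$. The points $z,z'$ are joined within $\gamma_e\setminus X$. Continuation along this path gives a logarithm $\mu$ of $(x-z)/(x-z')$ on $X_p$, with $|\mu|<1$ wherever $f(x)\notin B$. Then $\mu+\ell-\ell'$ is a logarithm of
$$\frac{f(x)-w}{f(x)-w'} .$$
Wherever $f(x)\notin B$, it has modulus less than $3$, so it is principal. By (E2), $w$ and $w'$ are joined by a path in $B\setminus f(X_p)=B\setminus Y$.

Set $g(v)=w_k$, with $k$ large enough for the finitely many edges at $v$. Map the edges to the paths just found.

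**Triangles.** Fill the triangles using Lemma 6.1(b), and put $g=f$ on $X$. Since $s_e\to0$, the map $g$ is continuous at $X$. It sends $M\setminus X$ into $M\setminus Y$ and moves points by at most $C_0\delta$. It is therefore homotopic to the identity and lies in $A_X$. ∎

**Proposition 6.3.** *Every $h\in H_X(M)$ sufficiently close to the identity satisfies $h\sim\mathrm{id}$.*

*Proof.* Join $h$ to the identity by an isotopy of $M$ moving points by at most $\delta$. This gives difference logarithms $L_p$ for $h$ on the whole balls $\overline B(p,5r)$. On $X_p^{(2)}$ they take values in $2\pi i\mathbb Z$. By Lemma 6.1(a), $L_p(x,a)=0$ for distinct $x,a\in X_p$ with $d(a,p)\le2r$.

Take $T$ as above. For a vertex $v$, choose a center $p$ within $r$ of $v$. Then $L_p(\cdot,v)$ is a logarithm of $(x-h(v))/(x-v)$ on $X_p$, principal outside $B(v,10\delta)$. Fix $s>0$. When $v$ is close enough to $X$, uniform continuity shows that this logarithm is principal outside $B(v,s)$, and that $h(v)\in B(v,s)$.

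By (E2), the vertices $v$ are joined to $h(v)$ by a null family of paths in $M\setminus X$, each of diameter at most $20\delta$. Use Lemma 6.1(b) to extend over the cells $\sigma\times[0,1]$, first for edges and then for triangles. The resulting homotopy has tracks shrinking near $X$, so it extends by the identity on $X$. ∎

## 7. Proof of Theorem 1

Replacing $X$ by $f(X)$, we may assume that $f$ is the inclusion. It suffices to treat $K=\emptyset$. Indeed, for general $K$, restrict $\varphi$ to a path-connected neighborhood in $E_K^\sharp(X,M)$. Its values then fix $K$ and lie in the required path component.

**The main case.** Let $M$ and $X$ be as in §6, with $U=M$. By Proposition 6.3, there is an open neighborhood $\mathcal V$ of the identity such that any two elements of $\mathcal V$ agreeing on $X$ are $\sim$-equivalent. By Theorem 2,
$$\varphi(h|_X)=S(h)$$
is well defined on $\mathcal U=\{h|_X:h\in\mathcal V\}$. It extends $h|_X$ and sends the inclusion to the identity.

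Suppose $f_n\to h|_X$ in $E^\sharp(X,M)$, with $h\in\mathcal V$. The embeddings $f_nh^{-1}$ of $h(X)$ are $\delta_n$-untwisted, with $\delta_n\to0$. By Proposition 6.2 they extend to elements of $A_{h(X)}$ tending to the identity. By Theorem 2 for $h(X)$, they extend to homeomorphisms $k_n\to\mathrm{id}$. Eventually $k_nh\in\mathcal V$, so $f_n\in\mathcal U$ and
$$\varphi(f_n)=S(k_nh)\to S(h).$$
Thus $\mathcal U$ is open and $\varphi$ is continuous.

**The general case.** Choose a compact polyhedral subsurface $N\subset U$ that is a neighborhood of $X$. Treating its components separately, assume it is connected. Cap its boundary circles by discs to obtain a closed surface $\widehat N$.

Since $X$ is thick, it has only finitely many one-point components. They are isolated, because a Hausdorff limit of continua of diameter at least $c$ is again such a continuum. Let $X^+$ be the union of $X$, $\partial N$, and small disjoint closed discs about the isolated points of $X$ not on $\partial N$. The components of $X^+$ have diameters bounded below.

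Let $g$ lie in the path component of the inclusion within a small ball of $E(X,M)$. Extend $g$ to $g^+$ on $X^+$ as follows.

* On each added disc, use translation in a chart.
* On the frontier $\operatorname{Fr}_MN$, and on boundary circles missing $X$, use the identity.
* On the remaining open arcs of $\partial N$, interpolate affinely.

The interpolation gives a homeomorphism of $\partial N$, because the small isotopy to $g$ preserves the order of boundary points. For a sufficiently small ball, $g^+$ is an embedding into $\widehat N$.

The map $g\mapsto g^+$ is continuous for the compact-open topologies, and hence for the $\sharp$-topologies. Apply the main case to $g^+$, on a path-connected neighborhood of the inclusion. The resulting homeomorphisms preserve $\partial N$, hence $N$, and they fix $\operatorname{Fr}_MN$. Restrict them to $N$ and extend by the identity to $M$. This constructs $\varphi$.

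**The consequences.** Restriction $H(M)\to E(X,M)$ factors through $E(N,M)$, which is an ANR by [Y1] and so is locally path connected. Hence restriction is continuous into $E^\sharp(X,M)$. Applying this to $f_{t_0}(X)$ gives one direction of (c), and $\varphi$ gives the other.

The maps $\varphi$ show that all $H(M)$-orbits in $E^\sharp(X,M)$ are open, hence also closed. Near $h|_X$, a local trivialization is $(g,k)\mapsto\varphi(g)hk$, for $k\in H_X(M)$. The map $g\mapsto\varphi(g)|_N$ exhibits $\mathcal U$ as a retract of an open subset of $E(N,M)$. So the metrizable space $E^\sharp(X,M)$ is locally an ANR, hence an ANR. This proves (a).

Finally, if $P$ is locally path connected, any homotopy $P\times[0,1]\to E(X,M)$ is continuous into $E^\sharp(X,M)$. Bundles over metrizable spaces have the homotopy lifting property, which proves (b). ∎

## 8. Proof of Theorem 4

(a) An element of $H^+(\mathbb C)$ is isotopic to the identity, so it has a difference logarithm.

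Conversely, let $f$ have a difference logarithm $L$, and put $Y=f(X)$. Take a locally finite null triangulation of $S^2\setminus X$ with $\infty$ inside a triangle. Repeat the construction of Proposition 6.2 in the single chart $\mathbb C$, using all of $X$ and applying Lemma 5.1 at every vertex. Every edge has a good radius, since the disc may contain $Y$, and good radii can again be chosen tending to zero. Fill small triangles as before. The finitely many others can be filled because the components of $S^2\setminus Y$ are simply connected.

We obtain a continuous extension $g:S^2\to S^2$ with $g^{-1}(g(x))=\{x\}$ for $x\in X$. We claim that it can be chosen of degree one.

At each vertex $v$, take $k$ so large that $|\ell_k(x)-L(x,a_v)|\le|v-a_v|$ whenever $|x-a_v|\ge|v-a_v|$. Let $z$ lie in a small triangle with vertex $v$. Move the pair $(z_k,w_k)$ along the segment to $(v,g(v))$, and then through the triangle to $(z,g(z))$. Continuing $\ell_k$ gives a logarithm $\Lambda_z$ of $(f(x)-g(z))/(x-z)$ on $X$.

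As $z\to a\in X$, we have $\Lambda_z\to L(\cdot,a)$ locally uniformly on $X\setminus\{a\}$, whichever triangles and vertices are used. Since $X$ is connected, two choices of $\Lambda_z$ differ by a constant in $2\pi i\mathbb Z$. They therefore agree for $z$ close to $X$.

Fix $x\in X$. The function $z\mapsto\Lambda_z(x)$, extended by $L(x,z)$ on $X$, is a logarithm of $(g(z)-g(x))/(z-x)$ in a punctured neighborhood of $x$. So $g$ has local degree one at $x$, which is the only preimage of $g(x)$. This proves the claim.

Thus $g\in A_X$, and $S(g)$ is an orientation-preserving homeomorphism of $S^2$ extending $f$. For a vertex $v$ in the component containing $\infty$, the function $x-z_k$ has a logarithm on $X$. Hence $y-g(v)$ has one on $Y$, and $g(v)$ lies in the component of $S^2\setminus Y$ containing $\infty$. So does $S(g)(\infty)$, because $S(g)\sim g$. Compose with a homeomorphism supported in that component to fix $\infty$.

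(b) For a continuous family in $H^+(\mathbb C)$, choose the logarithms continuously at one pair, locally in the parameter. They are then jointly continuous, since $\mathbb C^{(2)}$ is connected and locally connected.

Conversely, let $L_t$ be jointly continuous, and fix $t_0$. The embedding $f_tf_{t_0}^{-1}$ has a difference logarithm induced by $L_t-L_{t_0}$, which tends to zero on compact sets as $t\to t_0$. Choose $r$ so small that the relevant balls in $S^2$ stay away from $\infty$. By (2), for each small $\delta$, this embedding is $\delta$-untwisted when $t$ is near $t_0$.

By Proposition 6.2 and Theorem 2, it extends to a homeomorphism of $S^2$ close to the identity. A small isotopy therefore joins $f_t$ to $f_{t_0}$. So the family is continuous into $E^\sharp(X,\mathbb C)$. Part (a) and Theorem 1 give the required local extension.

(c) If $X$ is locally connected, its space of unordered pairs of distinct points is locally compact and locally connected. It is also connected, because any two pairs lie in a finite tree in $X$.

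Suppose $f_n\to f$ uniformly, and all these embeddings extend to $H^+(\mathbb C)$. Normalize their difference logarithms to converge at one pair. They then converge locally uniformly. Applying (b) to this convergent sequence, and then Theorem 1(c), shows that $f_n\to f$ in $E^\sharp(X,\mathbb C)$. The two topologies therefore agree on the image of $H^+(\mathbb C)$, and Theorem 1 supplies the local trivializations. ∎
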